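\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\tM{\widetilde{M}}
\newcommand\tcM{\widetilde{\mathcal{M}}}
\newcommand\tcD{\widetilde{\mathcal{D}}}
\newcommand\cl{\operatorname{cl}}

\begin{document}

\title{A short proof of the extension theorem for matroids over skew tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Su proved that single-element extensions of weak matroids over a skew tract $T$ can be recognized on rank 2 minors, as in the theorems of Crapo and Las Vergnas, exactly when $T$ has a property called Pathetic Cancellation. We give a short proof that works with cocircuits alone. Over any skew tract, the rank 2 conditions amount to a three-term additivity condition. One identity, which exchanges the new element with an old one, then shows that a symmetric form of Pathetic Cancellation is both necessary and sufficient. We also prove directly that stringent skew hyperfields have this property.
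\end{abstract}

\maketitle

\section{Introduction}

\emph{Matroids over tracts}, due to Baker and Bowler \cite{BB19}, include linear subspaces, matroids, oriented matroids and valuated matroids as special cases. Pendavingh \cite{Pen18} allowed noncommutative coefficients from a skew hyperfield, and Su \cite{Su23} developed the common generalization, \emph{matroids over skew tracts}. In each of these settings one can ask how to add a new element $p$ to a given matroid. We first recall the classical answer, and then state the theorem of Su that we will reprove.

\subsection{Classical results for matroids and oriented matroids}
In a single-element extension that preserves the rank, each old cocircuit $Y$ receives a value $\sigma(Y)$ at $p$. The functions $\sigma$ that arise are called \emph{localizations}. Crapo \cite{Cra65} showed for matroids, and Las Vergnas \cite{LV78} for oriented matroids, that $\sigma$ is a localization as soon as it induces one on each rank 2 contraction. See \cite[Section 7.2]{Oxl92} and \cite[Section 7.1]{BLVS+99}.

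\subsection{The theorem for matroids over skew tracts}
Over a general skew tract the reduction to rank 2 fails, and Su \cite{Su20} identified the obstruction. A skew tract $T$ with null set $N_G$ satisfies \textbf{Pathetic Cancellation} if $xb-ay-z\in N_G$ whenever $a,b,x,y,z\in T^\times$ satisfy
\begin{equation}\label{PC}
\begin{gathered}
1+a-x,\quad -1+b-y,\quad a+b-z,\quad x+y-z\ \in N_G,\\
ax=xa,\quad by=yb,\quad a^{-1}zb^{-1}=b^{-1}za^{-1},\quad x^{-1}zy^{-1}=y^{-1}zx^{-1}.
\end{gathered}
\end{equation}

\begin{thm}[\cite{Su20}]\label{main}
A skew tract $T$ satisfies Pathetic Cancellation if and only if the following are equivalent for every weak left (resp.\ right) $T$-matroid $\cM$ and every right (resp.\ left) $T^\times$-equivariant function $\sigma:\cC^*(\cM)\to T$.
\begin{enumerate}[(1)]
\item $\sigma$ is a localization of $\cM$.
\item $\sigma$ induces a localization of each rank 2 contraction of $\cM$.
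\item $\sigma$ induces a localization of each three-element rank 2 minor of $\cM$.
\end{enumerate}
\end{thm}

The commutative case goes back to Su's thesis \cite{Su18}, and we know of no proof other than Su's. That proof defines quasi-Pl\"ucker coordinates for the extension and verifies their axioms through a long case analysis, whose last case computes the eight conditions \eqref{PC} one at a time.

We use no coordinates. Our main tool is a tract version (Lemma~\ref{recip}) of the skew field identity
\[
w-w'=-w\,(w^{-1}-w'^{-1})\,w'.
\]
It compares two ways of eliminating between the same pair of cocircuits, so it lets us trade the elimination of $p$ for the elimination of an old element. Pathetic Cancellation says precisely that this trade preserves a three-term relation (Lemma~\ref{sym}). Both directions of Theorem~\ref{main} follow from this observation.

The proof quotes only the description of weak $T$-matroids and their minors by cocircuits \cite{Su23}, and Crapo's theorem for the underlying ordinary matroid. No result of \cite{Su20} is assumed, but several ideas are borrowed. Listing the cocircuits of the extension and checking modular elimination is the classical plan for oriented matroids \cite[Section 7.1]{BLVS+99}. Describing a representation by dependent triples of cocircuits goes back to Tutte \cite{Tut65}, and appears for commutative coefficients in \cite{BL20,KL26}. The identity in Lemma~\ref{recip} is a form of Su's formula for the entries of the new cocircuits \cite[Section 3]{Su20}, and the example in Theorem~\ref{nec} is a rescaling of the one in \cite[Section 4]{Su20}. What we add is the symmetric form of Pathetic Cancellation and the direct arguments of Sections~\ref{s.ext} and~\ref{s.char}.

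\subsection{Structure of the paper}
Section~\ref{s.back} gives the definitions and the basic identity. Section~\ref{s.ext} shows that (2) and (3) are equivalent to an additivity condition. Section~\ref{s.PC} proves that Pathetic Cancellation is necessary, and Section~\ref{s.char} that it is sufficient. Section~\ref{s.str}, which is not needed for Theorem~\ref{main}, treats stringent skew hyperfields.

\section{Background}\label{s.back}

\subsection{Skew tracts}
A \textbf{skew tract} is a group $G$ with a set $N_G\subseteq\mathbb N[G]$ that contains $0$, does not contain $1$, contains $1+\epsilon$ for exactly one $\epsilon\in G$, and is stable under left and right multiplication by $G$. Put $T=G\cup\{0\}$ and $T^\times=G$. A formal sum of elements of $T$ is \textbf{null} if it lies in $N_G$ after its zero terms are dropped. The axioms imply that $\epsilon$ is central, that $\epsilon^2=1$, and that $u+v$ is null if and only if $v=-u:=\epsilon u$. A formal sum of vectors is null if it is null at every coordinate.

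\begin{defn}
A triple $(u,v,w)\in T^3$ is \textbf{balanced} if $u+v+w$ is null and, in case all three entries are nonzero, $uw^{-1}$ and $vw^{-1}$ commute.
\end{defn}

The elements $uw^{-1}$ and $vw^{-1}$ generate a group containing all six quotients of this form, so the order of the entries does not matter. Multiplying all entries by one unit, on either side, preserves balance. When $u,v\ne0$, the commutation condition is equivalent to
\begin{equation}\label{comm}
u^{-1}wv^{-1}=v^{-1}wu^{-1}.
\end{equation}

\subsection{Matroids over skew tracts}
Let $M$ be a matroid of rank $d$ on a finite set $E$. A \textbf{coline} is a flat of rank $d-2$. Write $Y^0$ for the zero set of $Y\in T^E$. A \textbf{signature} of $M$ is a set $\cD\subseteq T^E$ such that the zero sets of its members are the hyperplanes of $M$, and the members with a given zero set form one orbit under right multiplication by $T^\times$.

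The \textbf{pencil} $\cD_L$ over a coline $L$ consists of the members of $\cD$ that vanish on $L$. Two (three) members of a pencil with distinct zero sets form a \textbf{modular pair} (\textbf{triple}). A \textbf{triangle} is a modular triple whose sum is null. Each element outside $L$ lies in exactly one hyperplane through $L$, which gives the following uniqueness principle.
\begin{enumerate}
\item[(U)] Two members of $\cD_L$ are equal if they have a common zero outside $L$ and take the same nonzero value at some element.
\end{enumerate}

We call a pencil \textbf{linear} if it satisfies Modular Elimination: for every modular pair $Y,Y'$ in it with $Y(e)=-Y'(e)\neq0$, it has a member $Z$ such that $Z(e)=0$ and $Y+Y'-Z$ is null. By duality \cite{Su23}, a \textbf{weak left $T$-matroid} $\cM$ with underlying matroid $M$ is determined by its set $\cC^*(\cM)$ of cocircuits, and the sets that occur are exactly the signatures of $M$ whose pencils are all linear. The reader may take this as the definition. We work with left $T$-matroids until the end of Section~\ref{s.char}.

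\begin{lem}\label{tri}
Let $\cD$ be a signature and $L$ a coline. In (a) and (c), let $H_1,H_2,H_3$ be distinct hyperplanes through $L$, and let $e_i\in H_i\setminus L$.
\begin{enumerate}[(a)]
\item Up to a common right factor, there is exactly one triple $Y_1,Y_2,Y_3\in\cD$ with $Y_i^0=H_i$ whose sum is null at $e_1$ and $e_2$.
\item $\cD_L$ is linear if and only if any three distinct hyperplanes through $L$ are the zero sets of a triangle.
\item If $\cD_L$ is linear, then the triples in (a) are triangles.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions in (a) read $Y_2(e_1)=-Y_3(e_1)$ and $Y_1(e_2)=-Y_3(e_2)$, so $Y_3$ is arbitrary and determines the other two.

If $\cD_L$ is linear, choose $Y_1,Y_2$ with $Y_1(e_3)=-Y_2(e_3)$ and eliminate $e_3$. The resulting $Z$ has zero set $H_3$, and $Y_1,Y_2,-Z$ is a triangle. Conversely, given $Y,Y',e$ as in Modular Elimination, take a triangle with zero sets $Y^0$, $Y'^0$, $\cl(L\cup e)$, scaled so that its first member is $Y$. Nullity at $e$ forces the second to be $Y'$, and the negative of the third is the required $Z$. This proves (b), and (c) follows from (a) and (b).
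\end{proof}

Let $Y,V$ be a modular pair in a linear pencil with $Y(e)=1$. Then the pencil has a member $Z$ such that
\begin{equation}\label{pivot}
Z(e)=0\quad\text{and}\quad V-Y\,V(e)-Z\ \text{ is null}.
\end{equation}
Indeed, take $Z=V$ if $V(e)=0$, and eliminate $e$ otherwise. Note that $Z=V$ on $Y^0$.

For a modular pair $Y,Y'$ in a linear pencil, both nonzero at $e$, let $\Delta_e(Y,Y')$ be the member of the pencil that vanishes at $e$ and makes
\[
Y\,Y(e)^{-1},\qquad -Y'\,Y'(e)^{-1},\qquad -\Delta_e(Y,Y')
\]
a triangle. It is unique by (U), and $\Delta_e(Y',Y)=-\Delta_e(Y,Y')$.

\begin{lem}\label{recip}
Let $\cD_L$ be a linear pencil.
\begin{enumerate}[(a)]
\item Let $Y,Y'\in\cD_L$ be a modular pair with $Y(e)=Y'(e)=1$, and suppose that $w=Y(f)$ and $w'=Y'(f)$ are nonzero. Then
\[
\Delta_e(Y,Y')(f)=-wvw',\qquad\text{where } v=\Delta_f(Y,Y')(e).
\]
\item The values of any triangle in $\cD_L$ at any element $e$ form a balanced triple.
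\end{enumerate}
\end{lem}

\begin{proof}
(a) The vector $V=\Delta_f(Y,Y')\,w'$ vanishes at $f$, equals $-Y'$ on $Y^0$, and has $V(e)=vw'$. The vector $Z$ in \eqref{pivot} vanishes at $e$ and equals $-Y'$ on $Y^0$, so $Z=\Delta_e(Y,Y')$ by (U). Evaluating \eqref{pivot} at $f$ gives $Z(f)=-wvw'$.

(b) Let $Y_1,Y_2,Y_3$ be a triangle. We may assume that none of them vanishes at $e$. Put $Y=Y_1Y_1(e)^{-1}$ and $Y'=Y_2Y_2(e)^{-1}$, and choose $f\in Y_3^0\setminus L$. By Lemma~\ref{tri}(a), the triangle is a right multiple of $Yw^{-1},\,-Y'w'^{-1},\,-\Delta_f(Y,Y')$, whose values at $e$ are $(w^{-1},-w'^{-1},-v)$. Exchanging $Y$ and $Y'$ in (a) shows that $wvw'=w'vw$, which is \eqref{comm} for this triple.
\end{proof}

\subsection{Minors}
Contractions and deletions of $\cM$ are weak left $T$-matroids over the corresponding minors of $M$ \cite{Su23}. The cocircuits of $\cM/A$ are the restrictions to $E\setminus A$ of the cocircuits that vanish on $A$. Those of $\cM\backslash A$ are the nonzero restrictions of cocircuits to $E\setminus A$ that have minimal support.

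Every minor can be written as $(\cM/A)|S$ with $A\cup S$ spanning, and we always present minors in this way. Each cocircuit $X$ of the minor is then the restriction of a unique cocircuit of $\cM$ vanishing on $A$. This is the \textbf{lift} of $X$, and its zero set is $\cl(A\cup X^0)$. A function $\sigma$ on $\cC^*(\cM)$ \textbf{induces} a function on the cocircuits of the minor by evaluation on lifts. (If $A\cup S$ does not span, lifts need not be unique and there is in general no induced function.)

\subsection{Crapo's theorem}
The underlying matroid of our extension comes from the following result.

\begin{thm}[{\cite{Cra65}; see \cite[Section 7.2]{Oxl92}}]\label{crapo}
Let $\cH$ be a set of hyperplanes of $M$ that contains all hyperplanes through a coline whenever it contains two of them. Then there is a matroid $\tM$ of rank $d$ on $E\cup p$, with $\tM\backslash p=M$, whose hyperplanes are the sets $H\cup p$ for $H\in\cH$, the hyperplanes of $M$ not in $\cH$, and the sets $L\cup p$ for the colines $L$ of $M$ that lie in no member of $\cH$.
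\end{thm}

\section{Extension and Localization}\label{s.ext}

In this section $T$ is an arbitrary skew tract, $\cM$ is a weak left $T$-matroid of rank $d$ on $E$ with underlying matroid $M$, and $\cD=\cC^*(\cM)$. The function $\sigma:\cD\to T$ is \textbf{right equivariant}, meaning that $\sigma(Y\alpha)=\sigma(Y)\alpha$ for $\alpha\in T^\times$. We write $(Y,u)$ for the extension of $Y$ to $E\cup p$ with value $u$ at $p$.

\begin{defn}
The function $\sigma$ is a \textbf{localization} if there is a weak left $T$-matroid $\tcM$ of rank $d$ on $E\cup p$ such that $\tcM\backslash p=\cM$ and $(Y,\sigma(Y))\in\cC^*(\tcM)$ for all $Y\in\cD$. It is \textbf{additive} if $(\sigma(Y_1),\sigma(Y_2),\sigma(Y_3))$ is balanced for every triangle $Y_1,Y_2,Y_3$ in $\cD$.
\end{defn}

\begin{thm}\label{rank2}
\begin{enumerate}[(a)]
\item Every localization is additive, and the converse holds if $d=2$.
\item Each of the conditions (2) and (3) of Theorem~\ref{main} holds if and only if $\sigma$ is additive.
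\end{enumerate}
\end{thm}

To prepare for the proof, we assume that $\sigma$ is additive and construct the cocircuits of a candidate extension. Call a coline $L$ of $M$ \textbf{free} if $\sigma$ has no zero on $\cD_L$. Let $L$ be free, and let $Y,Y'\in\cD_L$ be a modular pair with $\sigma(Y)=\sigma(Y')=1$. For $f\notin Y^0$, let $V_f$ be the member of $\cD_L$ that vanishes at $f$ and equals $-Y'$ on $Y^0$. Thus $V_f=-Y'$ if $Y'(f)=0$, and $V_f=\Delta_f(Y,Y')\,Y'(f)$ otherwise. Define $Z_{Y,Y'}\in T^E$ by
\[
Z_{Y,Y'}(f)=\begin{cases}-Y'(f)&\text{if }f\in Y^0,\\ -Y(f)\,\sigma(V_f)&\text{if }f\notin Y^0.\end{cases}
\]
This vector has zero set $L$, and it equals $Y$ on $Y'^0$.

\begin{lem}\label{new}
The sum $Y-Y'-Z_{Y,Y'}$ is null. Up to a right factor, $Z_{Y,Y'}$ depends only on $L$.
\end{lem}

\begin{proof}
We first show that $Y-Y'-Z_{Y,Y'}$ is null and that $Z_{Y',Y}=-Z_{Y,Y'}$. Both claims are clear on $Y^0\cup Y'^0$. At any other $f$, put $w=Y(f)$, $w'=Y'(f)$ and $v=\sigma(\Delta_f(Y,Y'))$. Then $Z_{Y,Y'}(f)=-wvw'$ and $Z_{Y',Y}(f)=w'vw$. By additivity, $(w^{-1},-w'^{-1},-v)$ is balanced. So $wvw'=w'vw$ by \eqref{comm}, and the sum
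\[
-w\,(w^{-1}-w'^{-1}-v)\,w'=w-w'-Z_{Y,Y'}(f)
\]
is null.

Now let $Y''\in\cD_L$ have $\sigma(Y'')=1$ and a third zero set. A triangle on the three zero sets shows that $Y''=Y'\alpha$ on $Y^0$ for some $\alpha\in T^\times$. By (U), replacing $Y'$ with $Y''$ multiplies each $V_f$, and hence $Z_{Y,Y'}$, on the right by $\alpha$. Since $Z_{Y',Y}=-Z_{Y,Y'}$, we may likewise replace the first member of the pair. Any two pairs are connected by such replacements.
\end{proof}

For each free coline $L$, let $Z_L$ be one of the vectors $Z_{Y,Y'}$, and set
\[
\tcD=\{(Y,\sigma(Y)) : Y\in\cD\}\ \cup\ \{(Z_L\alpha,0) : L\text{ free},\ \alpha\in T^\times\}.
\]

\begin{prop}\label{cand}
If $\sigma$ is additive, then $\tcD$ is a signature of a rank $d$ matroid $\tM$ with $\tM\backslash p=M$. Its pencil over any coline of $\tM$ spanned by elements of $E$ is linear. If all its pencils are linear, then $\sigma$ is a localization.
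\end{prop}

\begin{proof}
If $\sigma$ vanishes on two members of a triangle, it vanishes on the third. So Theorem~\ref{crapo} applies to $\cH=\{Y^0:\sigma(Y)=0\}$, and the hyperplanes it lists are the zero sets of the members of $\tcD$. This proves the first claim.

Let $K$ be a coline of $\tM$ spanned by $L=K\cap E$. Then $L$ is a coline of $M$, and $\tcD_K$ consists of the $(Y,\sigma(Y))$ with $Y\in\cD_L$, together with the multiples of $(Z_L,0)$ if $L$ is free. We check Lemma~\ref{tri}(b). For three hyperplanes of the first kind, a triangle in $\cD_L$ extends to a triangle in $\tcD_K$ by additivity. For two of the first kind together with $L\cup p$, Lemma~\ref{new} gives the triangle $(Y,1),\,-(Y',1),\,-(Z_{Y,Y'},0)$.

If all pencils are linear, then $\tcD=\cC^*(\tcM)$ for a weak left $T$-matroid $\tcM$. The support of $Z_L$ properly contains that of a member of $\cD$, so $\tcM\backslash p=\cM$.
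\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank2}]
(a) Let $\sigma$ be a localization, and let $Y_1,Y_2,Y_3$ be a triangle in $\cD$. The vectors $(Y_i,\sigma(Y_i))$ form a modular triple of the extension whose sum is null on $E$. They form a triangle by Lemma~\ref{tri}(c), so their values at $p$ are balanced by Lemma~\ref{recip}(b). If $d=2$, the only coline of $\tM$ is spanned by the empty set, so Proposition~\ref{cand} gives the converse.

(b) A triangle of a minor lifts to a triangle of $\cM$, by Lemma~\ref{tri}(c). Conversely, a triangle $Y_1,Y_2,Y_3$ in $\cD_L$ is the lift of a triangle of $\cM/L$, and of a triangle of $(\cM/L)|\{e_1,e_2,e_3\}$, where $e_i\in Y_i^0\setminus L$. Hence $\sigma$ is additive if and only if the induced functions in (2) are, and likewise for (3). Now apply (a) to these rank 2 minors.
\end{proof}

\begin{remark}
The commutation condition cannot be dropped from additivity, although it is absent from the three-element criterion in \cite[Section 4]{Su20} and from the corollary closing \cite[Section 5]{Su20}. Let $G$ be a nonabelian group, and let $N_G$ consist of $0$, the sums $g+g$, and all sums of at least three terms. On a $T$-matroid over $U_{2,3}$, give a triangle the values $(u,v,1)$ with $uv\ne vu$. Their sum is null, but by Theorem~\ref{rank2} they do not define a localization. Theorem~\ref{main} is unaffected, since \eqref{PC} includes the commutation relations.
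\end{remark}

\section{Pathetic Cancellation Property}\label{s.PC}

In this section and the next, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

\begin{thm}\label{nec}
If $T$ does not satisfy Pathetic Cancellation, then some weak left $T$-matroid over $U_{3,4}$ has an additive function that is not a localization.
\end{thm}

We need two lemmas, both of which will be used again for the converse. The first restates Pathetic Cancellation symmetrically.

\begin{lem}\label{sym}
Pathetic Cancellation is equivalent to the following property.
\begin{enumerate}
\item[\textup{(P)}] Let $t_1,t_2,t_3\in T^\times$ and $v_{12},v_{23},v_{31}\in T$. If the three triples $(t_i,-t_j,-v_{ij})$ and the triple $(v_{12},v_{23},v_{31})$ are balanced, then the following sum is null:
\begin{equation}\label{S}
t_1^{-1}v_{12}t_2^{-1}+t_2^{-1}v_{23}t_3^{-1}+t_3^{-1}v_{31}t_1^{-1}.
\end{equation}
\end{enumerate}
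\end{lem}

\begin{proof}
Suppose that some $v_{ij}$ is zero, say $v_{12}$. Then $t_1=t_2$ and $v_{31}=-v_{23}$, so \eqref{S} is $t_2^{-1}v_{23}t_3^{-1}-t_3^{-1}v_{23}t_2^{-1}$. This is null over any skew tract, by \eqref{comm}.

Otherwise, multiply all six elements on the left by $t_1^{-1}$, which affects neither the hypotheses nor the conclusion, and write
\[
(t_1,t_2,t_3)=(1,-a,b),\qquad (v_{12},v_{23},v_{31})=(x,-z,y).
\]
The four triples become $(1,a,-x)$, $(-a,-b,z)$, $(b,-1,-y)$ and $(x,-z,y)$, and they are balanced exactly when \eqref{PC} holds. In that case \eqref{S} equals
\[
-xa^{-1}+a^{-1}zb^{-1}+b^{-1}y=-a^{-1}(xb-ay-z)\,b^{-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{frame}
Consider a signature of a rank $d$ matroid, a set $F$ of rank $d-3$, and elements $e_1,e_2,e_3$ such that $F\cup\{e_1,e_2,e_3\}$ spans. Let $W_i$ be a member vanishing on $F\cup\{e_j,e_k\}$, and let $g$ be an element at which $W_1,W_2,W_3$ are nonzero. If the pencils over $\cl(F\cup e)$ are linear for $e=e_1,e_2,e_3,g$, then the three vectors $\Delta_g(W_i,W_j)$ form a triangle.
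\end{lem}

\begin{proof}
The vector $\Delta_g(W_i,W_j)$ vanishes on $F\cup\{g,e_k\}$. Its values at $e_i$ and $e_j$ are the units $W_i(e_i)W_i(g)^{-1}$ and $-W_j(e_j)W_j(g)^{-1}$. So the three vectors form a modular triple over $\cl(F\cup g)$ whose sum is null at $e_1,e_2,e_3$, and Lemma~\ref{tri}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
Take $t_i,v_{ij}$ that violate (P). On $E=\{0,1,2,3\}$, let $Y_{mn}$ have value $1$ at $m$, value $-1$ at $n$, and value $0$ elsewhere. The right multiples of these vectors form a signature of $U_{3,4}$. Up to order and scaling, each of its four pencils has exactly one triangle, namely
\[
(Y_{0i},-Y_{0j},-Y_{ji})\ \text{ over }\{k\},\qquad (Y_{21},Y_{32},Y_{13})\ \text{ over }\{0\}.
\]
So we have a weak left $T$-matroid, and the equivariant function with $\sigma(Y_{0i})=t_i$ and $\sigma(Y_{ji})=v_{ij}$ is additive.

Suppose that $\sigma$ is a localization. The extension has cocircuits $W_i=(Y_{0i}t_i^{-1},1)$, with $W_i(0)=t_i^{-1}$. By Lemma~\ref{frame} with $F=\varnothing$, $e_i=i$ and $g=p$, the vectors $\Delta_p(W_i,W_j)$ form a triangle. Also $\Delta_0(W_i,W_j)=(Y_{ji},v_{ij})$ by (U), since both sides vanish at $k$ and $0$ and equal $1$ at $j$. Lemma~\ref{recip}(a) now gives $\Delta_p(W_i,W_j)(0)=-t_i^{-1}v_{ij}t_j^{-1}$. Hence \eqref{S} is null, a contradiction.
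\end{proof}

\section{Characterization of localizations}\label{s.char}

\begin{thm}\label{suff}
If $T$ satisfies Pathetic Cancellation, then every additive function on the cocircuits of a weak left $T$-matroid is a localization.
\end{thm}

\begin{proof}
We work in the matroid $\tM$ and the signature $\tcD$ of Proposition~\ref{cand}. It remains to prove linearity over a coline $K$ that is not spanned by $F=K\cap E$. In this case $K=F\cup p$ and $F$ has rank $d-3$. For each $e\in E\setminus F$, the pencil over $\cl(F\cup e)$ is linear by Proposition~\ref{cand}. We call it the \emph{pencil of $e$}.

Let $H_1,H_2,H_3$ be distinct hyperplanes through $K$, and choose $e_i\in H_i\setminus K$. By Lemma~\ref{tri}(b), we must find a triangle with these zero sets. Since $F\cup\{e_i,e_j,p\}$ spans $\tM$, the set $F\cup\{e_i,e_j\}$ spans a hyperplane that avoids $p$.

\smallskip
\textbf{Case 1:} \emph{$F\cup\{e_1,e_2,e_3\}$ spans $\tM$.}
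Let $W_i\in\tcD$ vanish on $F\cup\{e_j,e_k\}$ and have $W_i(p)=1$. Then $W_i,W_j$ is a modular pair in the pencil of $e_k$, and $Z_{ij}=\Delta_p(W_i,W_j)$ has zero set $H_k$. We claim that $Z_{12}+Z_{23}+Z_{31}$ is null. This is clear at $p$, so fix $f\in E$ and put $w_i=W_i(f)$.

If some $w_k$ is zero, then $Z_{jk}(f)=w_j$ and $Z_{ki}(f)=-w_i$. The sum at $f$ is $Z_{ij}(f)+w_j-w_i$, which is null by the definition of $Z_{ij}$.

Otherwise $f\notin F$. Put $t_i=w_i^{-1}$ and $v_{ij}=\Delta_f(W_i,W_j)(p)$. The vectors $\Delta_f(W_i,W_j)$ form a triangle in the pencil of $f$, by Lemma~\ref{frame}. Evaluate at $p$ this triangle and the three triangles $W_it_i,\,-W_jt_j,\,-\Delta_f(W_i,W_j)$. By Lemma~\ref{recip}(b) we obtain the four balanced triples of (P), so \eqref{S} is null. By Lemma~\ref{recip}(a), $Z_{ij}(f)=-t_i^{-1}v_{ij}t_j^{-1}$, and the claim follows.

\smallskip
\textbf{Case 2:} \emph{$F\cup\{e_1,e_2,e_3\}$ spans a hyperplane.}
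Let $W\in\tcD$ vanish on it and have $W(p)=1$. Choose $f\in E\setminus W^0$. Each set $F\cup\{f,e_i,e_j\}$ spans $\tM$, so the three flats $\cl(F\cup\{f,e_i\})$ are distinct hyperplanes. They are the zero sets of a triangle $V_1,V_2,V_3$ in the pencil of $f$. Applying \eqref{pivot} in the pencil of $e_i$, we obtain $Z_i$ such that
\[
Z_i(p)=0\quad\text{and}\quad V_i-W\,V_i(p)-Z_i\ \text{ is null}.
\]
Then $Z_i^0=H_i$. Moreover $Z_i=V_i$ on $W^0$, and $Z_i(f)=-W(f)V_i(p)$. So $Z_1+Z_2+Z_3$ is null on $W^0\cup\{f,p\}$. Since $e_1,e_2\in W^0$, Lemma~\ref{tri}(a) shows that another choice of $f$ changes $Z_1,Z_2,Z_3$ only by a common right factor. Hence the sum is null everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider left $T$-matroids first. By Theorem~\ref{rank2}, conditions (2) and (3) both say that $\sigma$ is additive, and (1) implies them. By Theorems~\ref{nec} and~\ref{suff}, additivity implies (1) for all $\cM$ and $\sigma$ exactly when $T$ satisfies Pathetic Cancellation.

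Right $T$-matroids are left matroids over the opposite skew tract. Reversing products preserves \eqref{comm}, and hence the balanced triples. Under the hypotheses of (P) it also fixes each term of \eqref{S}, again by \eqref{comm}. So $T$ satisfies (P) if and only if its opposite does, and the right-handed statement follows.
\end{proof}

\section{Stringent Skew Hyperfields}\label{s.str}

A skew hyperfield $T$, with hyperaddition $\boxplus$, is a skew tract in which a sum is null when the corresponding hypersum contains $0$. It is \textbf{stringent} if $u\boxplus v$ is a singleton whenever $u\ne-v$. Weak matroids over a stringent skew hyperfield are strong \cite{BP19}. Therefore the next theorem makes (1)--(3) equivalent for strong matroids and strong extensions over such a hyperfield. It is also due to Su \cite[Section 6]{Su20}. We follow the first step of Su's argument, but avoid the classification of stringent skew hyperfields \cite{BS21}.

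\begin{thm}
Pathetic Cancellation holds in every stringent skew hyperfield.
\end{thm}

\begin{proof}
Let $I=1\boxplus-1$, so that $u\in I$ if and only if $1\in1\boxplus u$. We first show that $I\boxplus I\subseteq I$. Let $u,v\in I$ and $w\in u\boxplus v$. If $u\neq-v$, then $1\in1\boxplus u\boxplus v=1\boxplus w$. If $u=-v=\pm1$, then $u\boxplus v=I$. If $u=-v\neq\pm1$, then $1\boxplus u=1\boxplus v=\{1\}$, so $1\boxplus w=\{1\}$. In each case $w\in I$.

Now assume \eqref{PC}, and put $A=a\boxplus b$, $B=x\boxplus y$ and $C=xb\boxplus-ay$. We have $z\in A\cap B$ and want $z\in C$. The element $ab$ lies in both $xb\boxplus-b$ and $ay\boxplus a$, so $0\in C\boxplus-A$ and $C$ meets $A$. The element $xy$ lies in both $-x\boxplus xb$ and $y\boxplus ay$, so $C$ meets $B$ as well. This finishes the proof if $A$ or $B$ is a singleton. Otherwise $b=-a$ and $y=-x$. Then $z\in aI\cap xI$, and $C=axI$ because $ax=xa$. Since $1\in x\boxplus-a$, we get
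\[
z\in xz\boxplus-az\subseteq ax\,(I\boxplus I)\subseteq C.\qedhere
\]
\end{proof}

\end{document}
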